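\documentclass[10pt, a4paper]{amsart}

\usepackage[top=2.5cm,bottom=2.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\vh}{\mathbf{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Equidistribution from every initial value]{Equidistribution from Every Initial Value: Short Segments of Fractional Jump and Inversive Sequences}
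\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a positive integer and $p$ a prime. We prove that almost all transitive fractional jumps of $\F_p^n$ are equidistributed on every segment of length $N\ge(\log p)^{8n+1+\varepsilon}$, from every initial value, with a power saving in the discrepancy. For $n=1$ this applies to the Inversive Congruential Generator (ICG), for which the known bounds valid for all initial values require $N>p^{1/2}$. The range is optimal up to the power of the logarithm. We also show that in large dimension every transitive fractional jump is equidistributed on all segments of length $T^\varepsilon$, where $T=p^n$ is the period.
\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{MSC2020 subject classification}: 11K38, 11K45, 11T23, 12E05, 14G15, 37P25, 65C10.}

\section{Introduction}

The Inversive Congruential Generator (ICG) $x\mapsto a/x+b$ modulo a prime $p$ is one of the most studied nonlinear pseudorandom number generators. Amadio Guidi, Lindqvist and Micheli \cite{ALM} showed that it is the case $n=1$ of a construction of full orbit sequences in $\F_p^n$, the \emph{fractional jump} of a transitive projective automorphism (see also \cite{AM,GM}). In applications one fixes a generator, chooses an initial value, and uses a very small part of the period. This paper asks whether a generator can be guaranteed to behave well on all such short segments.

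Two kinds of answers are known. Bounds for the ICG which hold for every initial value go back to \cite{NS01,GNS}. They are nontrivial only for segments longer than $p^{1/2}$, and the same is true of their later improvements (see \cite{MS25}). Shorter segments have been treated for moduli of a special shape \cite{MS20}, and for prime moduli on average over the parameters \cite{EE} or over the initial value \cite{NS02}. The bound for fractional jumps in \cite[Theorem 6.1]{ALM} is of the last kind. These average results leave open the possibility that every generator has long biased segments. We are not aware of an earlier result which excludes this below $p^{1/2}$ for even one ICG.

In this paper we show that, for fixed $n$ and for the serial test on $s$ consecutive terms,
\begin{itemize}
\item all but a proportion $O(p^{-1/11})$ of the transitive fractional jumps of $\F_p^n$ have discrepancy
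\[ \ll \Big(\frac{(\log p)^{8n+1}}{N}\Big)^{c}+p^{-c}\]
for some $c=c(n,s)>0$, simultaneously for \emph{all} initial values and \emph{all} lengths $N$ (Theorem \ref{thm:main}, and Corollary \ref{cor:icg} for the ICG),
\item every transitive fractional jump has biased segments of length $\lfloor\frac12\log p\rfloor$, so that the range of $N$ is optimal up to the power of the logarithm (Proposition \ref{prop:lower}),
\item if $n$ is large in terms of $\varepsilon$ and $s$, then \emph{every} transitive fractional jump is equidistributed on all segments of length $p^{\varepsilon n}$ (Theorem \ref{thm:large}).
\end{itemize}
The first statement is the main result. The third is a short deduction from a theorem of Bourgain and Chang \cite{BC}. As far as the range of $N$ is concerned, it answers the first question in \cite[Section 8]{ALM}, which asks for fractional jumps with better discrepancy bounds than the ICG.

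Here is an outline of the argument. There are $p^n$ initial values, so we must show that a given segment of a random generator is biased with probability $o(p^{-n})$. We use high moments, in the spirit of Davenport and Erd\H{o}s \cite{DE}. Averaging over the initial value and the choice of coordinates leaves error terms of order $p^{-n}$, which just fails. The remaining saving comes from showing that the varieties which parametrise linear relations along an orbit are absolutely irreducible. We prove this for relations supported on $2n+1$ widely separated windows. That is enough, because a biased segment always contains $2n+1$ such windows, all of them biased.

In Section \ref{sec:model} we describe fractional jumps in terms of the field $\F_{p^{n+1}}$. In Section \ref{sec:lefschetz} we prove that the substitution $y=x^d$ preserves certain Galois groups. This is a toric Bertini theorem in the sense of Zannier \cite{Zan} (see also \cite{FMZ,GHM}), but we need it in characteristic $p$ and with polynomial bounds. The proof combines a self-intersection argument of the type used by Nori \cite{Nori} with the idea, found in \cite{CZ}, of counting multiple zeros by differentiation. In Section \ref{sec:transitive} we deduce that the zeros of certain rational functions have an $n$-transitive Galois group, and in Section \ref{sec:relations} we turn this into the irreducibility statement. The discrepancy bounds are proved in Sections \ref{sec:discrepancy} and \ref{sec:large}. We end with some open questions.

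\subsection*{Notation}

Throughout, $n,s\ge1$ are fixed integers, $r=2n+1$, and $p$ is a prime which is sufficiently large in terms of $n$ and $s$. Implied constants may depend on $n$ and $s$. We represent $\F_p$ by $\{0,\dots,p-1\}$ and write $e_p(z)=\exp(2\pi iz/p)$.

Identify $\F_p^n$ with the set of points of $\PP^n(\F_p)$ whose last coordinate is nonzero. An element $\Psi\in\PGL_{n+1}(\F_p)$ is \emph{transitive} if it has a single orbit on $\PP^n(\F_p)$. Its \emph{fractional jump} $\psi$ sends $x\in\F_p^n$ to the first of $\Psi(x),\Psi^2(x),\dots$ which lies in $\F_p^n$. We write $D_{s,\psi}(N;x)$ for the discrepancy, with respect to axis-parallel boxes, of the points
\[ \Big(\frac{\psi^j(x)}p,\frac{\psi^{j+1}(x)}p,\dots,\frac{\psi^{j+s-1}(x)}p\Big)\in[0,1)^{ns},\qquad 0\le j<N.\]
This is the quantity $D^n_{s,\psi}(N;x)$ of \cite{ALM}. For $\vh=(h_0,\dots,h_{s-1})\in(\F_p^n)^s$ we put
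\[ S_\vh(N;x)=\sum_{j=0}^{N-1}e_p\Big(\sum_{a=0}^{s-1}h_a\cdot\psi^{j+a}(x)\Big).\]

We let $E=\F_{p^{n+1}}$, and let $\Tr:E\to\F_p$ be the trace, with kernel $E_0$. If $\Tr z\ne0$ we put $w(z)=z/\Tr z$. The \emph{width} of a Laurent polynomial in a variable is the difference between the largest and the smallest exponent of that variable.

\section{Fractional jumps via finite fields}\label{sec:model}

Call a linear map $\Lambda:E\to\F_p^n$ \emph{admissible} if its restriction to $E_0$ is bijective. In this case $\widetilde\Lambda=(\Lambda,\Tr)$ identifies $E$ with $\F_p^{n+1}$, and multiplication by $\alpha\in E^*$ defines an element $\Psi_{\alpha,\Lambda}$ of $\PGL_{n+1}(\F_p)$. It is transitive exactly when $\alpha$ generates $E^*/\F_p^*$.

\begin{lemma}\label{lem:model}
Every transitive $\Psi$ equals $\Psi_{\alpha,\Lambda}$ for exactly $(n+1)(p-1)$ pairs $(\alpha,\Lambda)$.
\end{lemma}

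\begin{proof}
Let $M$ be one of the $p-1$ matrices representing $\Psi$. Its characteristic polynomial is irreducible by \cite[Theorem 3.4]{ALM}, so it has $n+1$ roots $\alpha\in E$. For each of them, $E^*$ acts simply transitively on the isomorphisms $E\to\F_p^{n+1}$ which carry multiplication by $\alpha$ to $M$. It also acts simply transitively on the nonzero linear forms on $E$. Hence exactly one of these isomorphisms has last coordinate $\Tr$.
\end{proof}

Given $\vh$, $\alpha\in E^*$, $\Lambda$, $z\in E$ and $v\in\Z$, put
\[ \xi_v(z)=e_p\Big(\sum_{a=0}^{s-1}h_a\cdot\Lambda w(\alpha^{v+a}z)\Big)\]
if $\Tr(\alpha^{v+a}z)\ne0$ for $0\le a<s$, and $\xi_v(z)=0$ otherwise.

Suppose that $\Psi=\Psi_{\alpha,\Lambda}$ and $x=\Lambda w(z)$. The orbit of $x$ under $\psi$ is the sequence $\Lambda w(\alpha^vz)$, $v\ge0$, with the undefined terms deleted. Let $Z$ be the number of $0\le v<N+s$ with $\Tr(\alpha^vz)=0$. At least $N-sZ$ of $\xi_0(z),\dots,\xi_{N-1}(z)$ are nonzero, and these correspond to distinct terms of $S_\vh(N;x)$. Therefore
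\begin{equation}\label{eq:compare}
\Big|S_\vh(N;x)-\sum_{v=0}^{N-1}\xi_v(z)\Big|\le sZ.
\end{equation}

We will use the Weil bound in the following form.

\begin{theorem}[see {\cite[Theorem 2]{MM}}]\label{thm:weil}
Let $\chi$ be a nontrivial additive character of a finite field $\F_Q$, and let $f\in\F_Q(t)$ have degree at most $D$ and at least one simple pole. Then the sum of $\chi(f(t))$ over those $t\in\F_Q$ which are not poles is $O(DQ^{1/2})$, with an absolute constant.
\end{theorem}

\begin{lemma}\label{lem:complete}
Let $\Psi_{\alpha,\Lambda}$ be transitive, let $M\le p$, and let $h_0,\dots,h_{M-1}\in\F_p^n$ be not all zero. Then
\[ \sum_z e_p\Big(\sum_{a=0}^{M-1}h_a\cdot\Lambda w(\alpha^az)\Big)\ll Mp^{n+1/2},\]
where $z$ runs over the elements of $E$ for which the summand is defined.
\end{lemma}

\begin{proof}
Fix $a$ with $h_a\ne0$ and put $\ell(z)=\Tr(\alpha^az)$. None of the $M$ linear forms $h_a\cdot\Lambda(\alpha^az)$ and $\Tr(\alpha^{a'}z)$, $a'\ne a$, is a multiple of $\ell$. Fix $e$ with $\ell(e)=1$ and write $z=z_0+te$ with $z_0\in\ker\ell$. For all but $Mp^{n-1}$ values of $z_0$ these $M$ forms are nonzero at $z_0$. The phase is then a rational function of $t$ of degree at most $M$ with a simple pole at $0$, and Theorem \ref{thm:weil} applies. The other values of $z_0$ contribute at most $Mp^n$.
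\end{proof}

\section{Galois groups along monomial curves}\label{sec:lefschetz}

Galois groups of polynomials are always regarded as permutation groups of the roots.

\begin{proposition}\label{prop:lefschetz}
Let $\kappa$ be a field of characteristic $p$ and let $\Omega$ be an algebraic closure of $\kappa(x)$. Let $P\in\kappa[x^{\pm1},y^{\pm1}][b]$ have degree less than $p$ in $b$. Suppose that
\begin{enumerate}
\item[i)] $\Res_b(P,\partial P/\partial b)$ is nonzero and has width at most $D_1$ in $x$ and at most $D_2$ in $y$, where $D_1,D_2\ge1$,
\item[ii)] $P$ splits into linear factors over $\Omega((y))$ and over $\Omega((y^{-1}))$.
\end{enumerate}
Let $d$ be an integer with $|d|>4D_1D_2$ and $D_1+|d|D_2<p$. Then the Galois group of $P(x,x^d,b)$ over $\kappa(x)$ is the same as the Galois group $\Gamma$ of $P$ over $\kappa(x,y)$.
\end{proposition}

\begin{proof}
Replacing $y$ by $1/y$ if necessary, we assume $d>0$. As $d>D_1$, the resultant does not vanish identically on $y=x^d$. So the prime $y-x^d$ is unramified in the splitting field of $P$, and the Galois group of $P(x,x^d,b)$ is a decomposition group $\Gamma'\subseteq\Gamma$ above it. Let $\kappa_1$ be the algebraic closure of $\kappa$ in the splitting field. Since $y-x^d$ remains prime over $\kappa_1$, the group $\Gamma'$ maps onto $\Gal(\kappa_1/\kappa)$. It therefore suffices to treat the case in which $\kappa$ is algebraically closed.

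Let $X=\PP^1\times\PP^1$ and let $\mathcal C\subset X$ be the graph of $x\mapsto x^d$. It is a smooth curve with $\mathcal C^2=2d$. Let $R\in\kappa[x,y]$ be the product of the distinct irreducible factors of the resultant other than $x$ and $y$. Let $\mathcal B\subset X$ be the union of the closure of $\{R=0\}$ and the lines $x=0$, $x=\infty$. The order of $\Gamma$ is prime to $p$, so ii) shows that the splitting field is unramified along $y=0$ and $y=\infty$. By purity of the branch locus, the normalisation of $X$ in this field is \'etale outside $\mathcal B$.

We first bound the tangencies. Write $\mu_\zeta$ for the intersection multiplicity of $\mathcal C$ and $\mathcal B$ at a point $\zeta$. We claim that
\begin{equation}\label{eq:tangent}
\sum_{\zeta\,:\,\mu_\zeta\ge2}\mu_\zeta\le8D_1D_2.
\end{equation}
The only points of $\mathcal C$ outside $(\kappa^*)^2$ are $(0,0)$ and $(\infty,\infty)$. As $R(x,0)$ is nonzero of degree at most $D_1<d$, the multiplicity at the first is at most $D_1+1$. The same holds at the second by symmetry.

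For the other points put $\partial=x\,\partial/\partial x+dy\,\partial/\partial y$. If an irreducible factor $R_1$ of the squarefree polynomial $R$ divides $\partial R$, then it divides $\partial R_1$, so $\partial R_1$ is a scalar multiple of $R_1$. This means that $i+dj$ is constant modulo $p$ on the monomials $x^iy^j$ of $R_1$. Since $0\le i+dj<p$ and $0\le i<d$, there is only one such monomial, which is impossible. So $R$ and $\partial R$ are coprime. Now $\partial$ is tangent to $\mathcal C$, so the restriction of $\partial R$ to $\mathcal C$ vanishes to order at least $\mu_\zeta-1$ at $\zeta$. Hence
\[ \dim_\kappa\mathcal O_{X,\zeta}/(R,\partial R)\ge\dim_\kappa\mathcal O_{\mathcal C,\zeta}/(R,\partial R)\ge\mu_\zeta-1.\]
By B\'ezout's theorem on $X$, the left hand sides add up to at most $2D_1D_2$. The sum in \eqref{eq:tangent} is thus at most $4D_1D_2+2(D_1+1)$, which proves the claim.

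Above each $\zeta$ with $\mu_\zeta\ge2$, blow up $\mu_\zeta$ times in succession the point lying on the strict transform of $\mathcal C$. Above $\zeta$ the final strict transform $\widetilde{\mathcal C}$ is then disjoint from that of $\mathcal B$. It meets only the last exceptional curve, and does so transversally. On the resulting surface $\widetilde X$, the curve $\widetilde{\mathcal C}$ therefore meets the reduced total transform of $\mathcal B$ transversally, at smooth points. By \eqref{eq:tangent},
\[ \widetilde{\mathcal C}^2\ge2d-8D_1D_2>0.\]

Let $Y$ be the normalisation of $\widetilde X$ in the splitting field, and let $\mathcal D\subset Y$ be the preimage of $\widetilde{\mathcal C}$. The cover is tame. By Abhyankar's lemma, above a smooth point of the branch curve it is given \'etale locally by extracting a root of an equation of that curve. So $\mathcal D$ is smooth.

The curve $\mathcal D$ is also connected. Indeed, the pullback of $\widetilde{\mathcal C}$ to a resolution of $Y$ is effective, nef and of positive square. Suppose it were a sum $Z_1+Z_2$ of nonzero effective divisors with disjoint supports. Then $Z_1Z_2=0$ and $Z_i^2=(Z_1+Z_2)Z_i\ge0$, with strict inequality for some $i$. This contradicts the Hodge index theorem. Hence $\mathcal D$ is irreducible, that is, $\Gamma'=\Gamma$.
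\end{proof}

\section{Multiple transitivity via separated weights}\label{sec:transitive}

\begin{definition}
A \emph{weight} is a nonzero finitely supported function $m:\Z\to\F_p$ with $\sum_vm(v)=0$. We attach to it the rational function
\[ F_m(b)=\sum_v\frac{m(v)}{1-bg^v},\]
where $g$ is an indeterminate.
\end{definition}

As a function of $b$, $F_m$ has degree $|\supp m|$ and vanishes at $0$ and $\infty$. The zeros of a rational function other than $0$ and $\infty$ will be called \emph{proper}.

\begin{lemma}\label{lem:simple}
For every weight $m$, all the zeros of $F_m$, including $0$ and $\infty$, are simple.
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_J$ be the support of $m$. Put $c_j=m(v_j)$ and $\sigma_j=c_1+\dots+c_j$, so that $\sigma_0=\sigma_J=0$. We produce $J-2$ distinct proper zeros in $\Fbar((g^{1/2}))$ by Hensel's lemma.

If $b=\beta g^{-v_j}$, then $F_m(b)$ reduces at $g=0$ to $(\sigma_j\beta-\sigma_{j-1})/(1-\beta)$. This gives a zero of valuation $-v_j$ whenever $\sigma_{j-1}\sigma_j\ne0$.

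If $0<j<J$ and $\sigma_j=0$, then
\[ F_m(b)=\sum_{i\le j}\frac{c_i}{1-bg^{v_i}}+\sum_{i>j}\frac{c_ibg^{v_i}}{1-bg^{v_i}}.\]
Put $\tau=(v_{j+1}-v_j)/2$ and $b=\beta g^{-v_j-\tau}$. Then $g^{-\tau}F_m(b)$ reduces to $c_{j+1}\beta-c_j/\beta$. As $p$ is odd, this gives two zeros of valuation $-v_j-\tau$.

Suppose that $\sigma_j=0$ for exactly $u$ indices $0<j<J$. No two consecutive $\sigma_j$ vanish, so we have found $J-2-2u$ zeros of the first kind and $2u$ of the second.
\end{proof}

\begin{definition}
A tuple $(d_1,\dots,d_r)$ of even integers is \emph{$(K,W)$-separated} if
\[ d_1=0,\qquad |d_l|\ge100K^4(|d_{l-1}|+W)\quad(2\le l\le r),\qquad 5K^2|d_r|<p.\]
A weight $m$ is \emph{separated} if, for some positive integers $K,W$ and some such tuple,
\[ m(v)=\sum_{l=1}^r m_l(v-d_l),\]
where $m_1,\dots,m_r$ are weights supported in $[0,W)$ with $\sum_l|\supp m_l|\le K$.
\end{definition}

The $r$ summands have disjoint supports, so $|\supp m|\ge2r$.

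\begin{proposition}\label{prop:transitive}
If $m$ is a separated weight, then the Galois group of the proper zeros of $F_m$ over $\Fbar(g)$ is $n$-transitive.
\end{proposition}

\begin{proof}
Let $t_1,\dots,t_r$ be new indeterminates and consider
\[ G(b)=\sum_{l=1}^rF_{m_l}(bt_l^2)=\sum_{i=1}^J\frac{c_i}{1-by_i}.\]
Here $J\le K$, and the $y_i$ are distinct monomials of the form $g^vt_l^2$. The substitution $t_l=g^{d_l/2}$ turns $G$ into $F_m$ and keeps the $y_i$ distinct. The proper zeros of $G$ are the roots of
\[ P(b)=b^{-1}\sum_ic_i\prod_{j\ne i}(1-by_j).\]
Having only simple zeros is an open condition. By Lemma \ref{lem:simple}, every nonempty subsum of $\sum_lF_{m_l}(bt_l^2)$ therefore has only simple zeros, and this remains true after any of the substitutions $t_l=g^{d_l/2}$. In particular $P$ is separable of degree $J-2$ at every stage.

We first prove that the Galois group of $P$ over $\Fbar(g,t_1,\dots,t_r)$ is $n$-transitive. It suffices to do this after specialising $g$ to an element $\gamma\in\Fbar^*$ for which the $y_i$ stay distinct and the zeros of $G$ stay simple. We choose $\gamma$ so that moreover
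\[ \widehat m_l(j):=\sum_vm_l(v)\gamma^{jv}\ne0\qquad(1\le l\le r,\ 1\le j\le n).\]
These conditions exclude only finitely many $\gamma$.

Let $\mathcal W$ be the variety of those $(b_1,\dots,b_n,t_1,\dots,t_r)$ with nonzero coordinates for which the $b_i$ are distinct, no $b_it_l^2$ is a pole of $F_{m_l}$, and $G(b_1)=\dots=G(b_n)=0$. For a finite field $\F_Q$ containing $\gamma$, with nontrivial additive character $\chi$, we have
\[ |\mathcal W(\F_Q)|=Q^{-n}\sum_{b_1,\dots,b_n}\ \sum_{a\in\F_Q^n}\ \prod_{l=1}^r\ \sum_t\chi\Big(\sum_{i=1}^na_iF_{m_l}(b_it^2)\Big),\]
with the same restrictions on the $b_i$ and on $t$. The coefficient of $t^{2j}$ in the Taylor series of the phase is $\widehat m_l(j)\sum_ia_ib_i^j$. If $a\ne0$, this is nonzero for some $1\le j\le n$ by the Vandermonde determinant. The phase is then nonconstant, and all its poles are simple, so Theorem \ref{thm:weil} applies. Since $r=2n+1$, as $Q\to\infty$ with everything else fixed we obtain
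\[ |\mathcal W(\F_Q)|=Q^r+O(Q^{r-1})+O(Q^{n+r/2})=(1+o(1))Q^r.\]
By the Lang--Weil estimate, $\mathcal W$ has only one geometric component of dimension $r$. Over a dense open set of points $(t_1,\dots,t_r)$, it is the finite \'etale cover formed by the ordered $n$-tuples of distinct roots of $P$. This cover is therefore irreducible, which is the required $n$-transitivity.

Rescaling $b$ and the $t_l$ shows that the Galois group does not change when we put $t_1=1$. We now substitute $t_l=g^{d_l/2}$ for $l=2,\dots,r$, in this order. At step $l$ we apply Proposition \ref{prop:lefschetz} with
\[ \kappa=\Fbar(t_{l+1},\dots,t_r),\qquad x=g,\qquad y=t_l,\qquad d=d_l/2.\]
It remains to check its hypotheses.

Put $U=|d_{l-1}|+W$. Each $y_i$ is an element of $\kappa$ times a monomial $x^ay^e$ with $|a|\le U$ and $e\in\{0,2\}$. The coefficients of $P$ have degree at most one in each $y_i$, and the resultant is homogeneous of degree less than $2K$ in these coefficients. So i) holds with $D_1=2K^2U$ and $D_2=4K^2$. By separation,
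\[ 4D_1D_2=32K^4U<|d|,\qquad D_1+|d|D_2\le5K^2|d_r|<p.\]

For ii), write the current function as $A(b)+B(by^2)$, where $B=F_{m_l}$. Both $A$ and $B$ are independent of $y$, vanish at $0$ and $\infty$, and have only simple zeros. Their degrees add up to $J$. We reduce at $y=0$ in three ways.
\begin{itemize}
\item For $b=\beta$ the function reduces to $A(\beta)$.
\item For $b=\beta/y^2$ it reduces to $B(\beta)$.
\item For $b=\beta/y$, after division by $y$, it reduces to $a/\beta+a'\beta$ with $aa'\ne0$.
\end{itemize}
Hensel's lemma gives $(\deg A-2)+(\deg B-2)+2=J-2$ distinct roots of $P$ in $\Omega((y))$. Exchanging the roles of $A$ and $B$ gives the splitting over $\Omega((y^{-1}))$.
\end{proof}

\section{Linear relations along an orbit}\label{sec:relations}

From now on let $L=\lfloor p^{1/(30(n+1))}\rfloor$. We regard $E$ as the set of $\F_p$-points of an affine space. Over $\Fbar$ we identify this space with $\A^{n+1}$, in such a way that multiplication is coordinatewise and $\Tr$ is the sum of the coordinates.

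\begin{definition}
An element $\alpha\in E^*$ is \emph{regular} if any $n+1$ of the powers $\alpha^v$, $|v|\le L$, are linearly independent over $\F_p$.
\end{definition}

If $\alpha$ is regular and $z\ne0$, then $\Tr(\alpha^vz)=0$ for at most $n$ values $|v|\le L$. The determinant of $n+1$ powers of $\alpha$ with distinct exponents in $[0,2L]$ is a polynomial of degree $O(L)$ in the coordinates of $\alpha$. It is nonzero, being a generalised Vandermonde determinant over $\Fbar$. Hence
\begin{equation}\label{eq:regular}
|\{\alpha\in E:\alpha\text{ is not regular}\}|\ll L^{n+2}p^n\ll p^{-1/2}|E|.
\end{equation}

For a weight $m$ supported in $[-L,L]$, let $X_m$ be the set of $(\alpha,z)\in E^2$ such that $\alpha$ is regular, $\Tr(\alpha^vz)\ne0$ for $v\in\supp m$, and
\[ \sum_vm(v)\,w(\alpha^vz)=0.\]

\begin{proposition}\label{prop:count}
Let $m$ be a separated weight supported in $[-L,L]$. Then
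\[ |X_m|\le p^{n+2}+O(p^{n+7/4}).\]
If $m'$ is a weight with $\supp m'\subseteq\supp m$ which is not a multiple of $m$, then $|X_m\cap X_{m'}|\ll p^{n+7/4}$.
\end{proposition}

It is essential for us that the leading constant in the first bound is $1$. We will use the following effective form of the Lang--Weil estimate.

\begin{theorem}[\cite{CM}]\label{thm:CM}
An affine variety over $\F_p$ of dimension $e$ and degree $\delta$ has at most $\delta p^e$ rational points. If it is absolutely irreducible, $e>0$ and $p>2(e+1)\delta^2$, then the number of rational points differs from $p^e$ by at most $\delta^2p^{e-1/2}+5\delta^{13/3}p^{e-1}$.
\end{theorem}

For fixed $\alpha$, the relation defining $X_m$ says that $z$ is a critical point of $\prod_v\Tr(\alpha^vz)^{m(v)}$. In characteristic zero the number of such points is classical \cite{Var,OT}. The specialisation to a rational normal curve used below is familiar from the theory of hypergeometric functions \cite{IK}.

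\begin{proof}[Proof of Proposition \ref{prop:count}]
Translating the weights amounts to multiplying $z$ by a power of $\alpha$, and it does not affect the conclusion of Proposition \ref{prop:transitive}. So we may assume that $\Sigma=\supp m$ lies in $[0,2L]$. Put $J=|\Sigma|$ and $\ell_v=\Tr(\alpha^vz)$. Let $\mathcal U\subset\A^{n+1}$ be the open set of $\alpha$ for which any $n+1$ of the $\alpha^v$, $v\in\Sigma$, are independent. Then $X_m$ consists of $\F_p$-points of the $\F_p$-variety
\[ \mathcal X=\Big\{(\alpha,z)\in\mathcal U\times\A^{n+1}\,:\,\prod_{v\in\Sigma}\ell_v\ne0,\ \ \sum_{v\in\Sigma}\frac{m(v)\alpha^v}{\ell_v}=0\Big\}.\]
We show that $\mathcal X$ is absolutely irreducible of dimension $n+2$.

The spaces $\mathcal R_\alpha=\{(\lambda_v)_{v\in\Sigma}:\sum\lambda_v\alpha^v=0\}$ form a vector bundle of rank $J-n-1$ over $\mathcal U$. In the bundle with fibres $\PP^n\times\PP(\mathcal R_\alpha)$, let $\mathcal Z$ be the subscheme of points $(\alpha,[z],[\lambda])$ at which the $J$ bilinear forms $\lambda_v\ell_v/m(v)$ are all equal. Since $\sum\lambda_v\ell_v=0$ and $\sum m(v)=0$, the equality of $J-1$ of these forms implies that of all. So $\mathcal Z$ is cut out by $J-2$ equations of bidegree $(1,1)$, in fibres of dimension $J-2$.

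The common value of the forms is nowhere zero on $\mathcal Z$. Indeed, at most $n$ of the $\ell_v$ vanish, while at least $n+2$ of the $\lambda_v$ are nonzero. This has two consequences. First, $[\lambda]=[m(v)/\ell_v]_v$, so the points of $\mathcal Z$ are those of $\mathcal X$ modulo the scaling of $z$. Second, each fibre of $\mathcal Z\to\mathcal U$ is projective and misses an ample divisor, so this map is finite. By B\'ezout's theorem each fibre has $\binom{J-2}n$ points, counted with multiplicity. Every component of $\mathcal Z$ has dimension at least $n+1$, so it has dimension exactly $n+1$ and maps onto $\mathcal U$.

Consider the fibre above $\alpha_*=(1,g,\dots,g^n)$, which is an $\Fbar(g)$-point of $\mathcal U$. Identify $z$ with the polynomial $z(T)=\sum z_iT^i$, so that $\ell_v=z(g^v)$. The equations of $\mathcal X$ become
\begin{equation}\label{eq:veronese}
\sum_vm(v)\frac{u(g^v)}{z(g^v)}=0\quad\text{for all polynomials $u$ of degree at most $n$.}
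\end{equation}
Let $b_1,\dots,b_n$ be distinct proper zeros of $F_m$ and take $z(T)=\prod_i(1-b_iT)$. Then $u/z$ is a linear combination of $1$ and the functions $1/(1-b_iT)$, so \eqref{eq:veronese} holds. By Lemma \ref{lem:simple} we obtain in this way $\binom{J-2}n$ distinct points. They therefore make up the whole fibre, and each has multiplicity one. By the Jacobian criterion they are smooth points of $\mathcal Z$.

By Proposition \ref{prop:transitive} these points are all conjugate over $\Fbar(g)$. Every irreducible component of $\mathcal Z$ over $\Fbar$ contains one of them, and hence all of them. A smooth point lies on only one component, so $\mathcal Z$ is irreducible. Thus $\mathcal X$ is absolutely irreducible of dimension $n+2$.

After clearing denominators, $\mathcal X$ is an open subset of the zero set of $n+1$ polynomials of degree at most $(2L+1)^2$. Its closure in $\A^{2n+2}$ therefore has degree $\delta\le(2L+1)^{2n+2}\ll p^{1/15}$. The first assertion now follows from Theorem \ref{thm:CM}.

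For the second, suppose that the equations attached to $m'$ hold on all of $\mathcal X$. Then \eqref{eq:veronese} holds for $m'$ at each of the points constructed above. Taking $u=z/(1-b_iT)$, we see that $F_{m'}$ vanishes at all $J$ zeros of $F_m$. Its poles are simple and are among those of $F_m$, so $F_{m'}/F_m$ is constant. Comparing residues shows that $m'$ is a multiple of $m$, a contradiction. Hence $X_m\cap X_{m'}$ lies in a proper intersection of the closure of $\mathcal X$ with a hypersurface of degree at most $(2L+1)^2$. By Theorem \ref{thm:CM} it has at most $\delta(2L+1)^2p^{n+1}\ll p^{n+7/4}$ points.
\end{proof}

\section{The discrepancy of short segments}\label{sec:discrepancy}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n,s\ge1$. There is a constant $c=c(n,s)>0$ with the following property. For every prime $p$ there is a set $\mathcal E$, containing a proportion $O(p^{-1/11})$ of the transitive elements of $\PGL_{n+1}(\F_p)$, such that the fractional jump $\psi$ of any transitive $\Psi\notin\mathcal E$ satisfies
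\[ D_{s,\psi}(N;x)\ll_{n,s}\Big(\frac{(\log p)^{8n+1}}{N}\Big)^c+p^{-c}\]
for all $x\in\F_p^n$ and all $N\ge1$. The set $\mathcal E$ is stable under conjugation by translations of $\F_p^n$.
\end{theorem}

\begin{corollary}\label{cor:icg}
For all but a proportion $O(p^{-1/11})$ of the pairs $(a,b)$ for which the ICG $\psi(x)=ax^{p-2}+b$ has period $p$, one has
\[ D_{s,\psi}(N;x)\ll_s\big((\log p)^9/N\big)^c+p^{-c}\]
for all $x\in\F_p$ and all $N\ge1$.
\end{corollary}

\begin{proof}
By \cite[Example 2.4 and Proposition 2.6]{ALM}, these pairs correspond to the transitive elements of $\PGL_2(\F_p)$ which send $0$ to $\infty$. Every transitive element is conjugate to one of these by a unique translation. So the corollary follows from Theorem \ref{thm:main} and the stability of $\mathcal E$.
\end{proof}

The proof of Theorem \ref{thm:main} uses the Koksma--Sz\"usz inequality \cite[Theorem 1.21]{DT}, which gives
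\begin{equation}\label{eq:KS}
D_{s,\psi}(N;x)\ll\frac1H+\frac{(\log H)^{ns}}N\max_{0<\|\vh\|_\infty\le H}|S_\vh(N;x)|\qquad(2\le H<p),
\end{equation}
where $\vh$ runs over integer vectors. We also need two lemmas. The first finds widely separated biased windows inside a biased segment.

\begin{lemma}\label{lem:windows}
Let $B,H$ be positive integers with $B>2H$. Let $a_j\le1$, for $0\le j<B^{r-1}$, be real numbers with mean at least $2/H$. Then there are indices $j_1,\dots,j_r$ with $a_{j_l}\ge1/H$ for all $l$, and
\[ \frac{B^{l-1}}{4H}\le|j_l-j_1|<B^{l-1}\qquad(2\le l\le r).\]
\end{lemma}

\begin{proof}
By repeated subdivision into $B$ equal parts we find intervals $I_r\supset\dots\supset I_1=\{j_1\}$ with $|I_l|=B^{l-1}$, on each of which the mean is at least $2/H$. At least $B^{l-1}/H$ indices $j\in I_l$ satisfy $a_j\ge1/H$. For $l\ge2$ this exceeds $B^{l-1}/(2H)+1$, so one of them is at distance at least $B^{l-1}/(4H)$ from $j_1$.
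\end{proof}

The second lemma is the moment estimate. Fix $\vh\ne0$ and a positive integer $V$, and put $W=V+s$. Define
\[ \Xi(d)=\frac1V\sum_{v=0}^{V-1}\xi_{d+v}(z)\]
if $\alpha$ is regular and $\Tr(\alpha^vz)\ne0$ for $d\le v<d+W$, and $\Xi(d)=0$ otherwise.

\begin{lemma}\label{lem:moment}
Let $1\le k\le V$ and $K=2rks$, and let $(d_1,\dots,d_r)$ be $(K,W)$-separated with $|d_r|+W\le L$. Choose $\alpha\in E$, $z\in E$ and an admissible $\Lambda$ uniformly and independently. Then
\[ \mathbb E\prod_{l=1}^r|\Xi(d_l)|^{2k}\ll(k/V)^k+p^{-n-1/4}.\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that $\alpha$ is regular and $\Tr(\alpha^vz)\ne0$ on all the windows $[d_l,d_l+W)$. The product vanishes outside $\mathcal G$, and $\Pr(\mathcal G)=1-O(p^{-1/2})$ by \eqref{eq:regular}.

Let $\rho\ge1$ be the rank of $h_0,\dots,h_{s-1}$. Write $h_a=\sum_{i=1}^\rho\mu_i(a)\eta_i$, where the vectors $\eta_i\in\F_p^n$ are independent and so are the functions $\mu_i:\{0,\dots,s-1\}\to\F_p$. The restrictions $\varphi_i$ of the forms $\eta_i\cdot\Lambda$ to $E_0$ are a uniformly random independent $\rho$-tuple of linear forms on $E_0$. Fix $e\in E$ with $\Tr e=1$. On $\mathcal G$ we have
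\[ |\Xi(d_l)|=\Big|\frac1V\sum_{v=0}^{V-1}e_p\Big(\sum_{i,a}\mu_i(a)\,\varphi_i\big(w(\alpha^{d_l+v+a}z)-e\big)\Big)\Big|.\]
This expression makes sense for any tuple $(\varphi_i)$, and at least a quarter of all tuples are independent. At the cost of a factor $4$, we may therefore choose the $\varphi_i$ independently, with $\varphi_1$ uniform among the nonzero forms and the others uniform among all forms.

Now expand the powers. Let $v_{l,j},v'_{l,j}$, for $l\le r$ and $j\le k$, be independent and uniform in $\{0,\dots,V-1\}$. Define functions $\Z\to\F_p$ by
\[ \nu_l=\sum_{j=1}^k(\mathbf 1_{v_{l,j}}-\mathbf 1_{v'_{l,j}}),\qquad\nu(v)=\sum_{l=1}^r\nu_l(v-d_l),\qquad m^{(i)}=\nu*\mu_i,\]
and put $Y_i=\sum_vm^{(i)}(v)w(\alpha^vz)\in E_0$. On $\mathcal G$, the product of the $|\Xi(d_l)|^{2k}$ is the mean of $e_p(\sum_i\varphi_i(Y_i))$ over the $v_{l,j},v'_{l,j}$. After averaging over the $\varphi_i$, we are left with bounding from above the mean of
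\begin{equation}\label{eq:term}
\mathbb E_{\alpha,z}\Big(\mathbf 1_{\mathcal G}\cdot\frac{p^n\mathbf 1_{Y_1=0}-1}{p^n-1}\cdot\prod_{i=2}^\rho\mathbf 1_{Y_i=0}\Big).
\end{equation}

As $k<p$, the function $\nu_l$ vanishes only if the $v'_{l,j}$ are a permutation of the $v_{l,j}$. The probability that this happens for some $l$ is at most $r(k/V)^k$, and in this case we bound \eqref{eq:term} by $1$.

Suppose that no $\nu_l$ vanishes. Convolution is multiplication of Laurent polynomials, so it has no zero divisors. Hence $\nu*\mu$ is a separated weight supported in $[-L,L]$ for every nonzero $\mu:\{0,\dots,s-1\}\to\F_p$. If $\rho=1$, Proposition \ref{prop:count} shows that \eqref{eq:term} is at most
\[ \frac{p^{-n-2}|X_{m^{(1)}}|-\Pr(\mathcal G)}{p^n-1}\le O(p^{-n-1/4}).\]
If $\rho\ge2$, choose $a\in\F_p$ such that $m=m^{(1)}+am^{(2)}$ has no zero on $\supp m^{(2)}$. This is possible since $K<p$. Then $m=\nu*(\mu_1+a\mu_2)$ is separated, and $m^{(2)}$ is not a multiple of it. By Proposition \ref{prop:count}, the quantity \eqref{eq:term} is at most
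\[ p^{-2n-2}|X_m\cap X_{m^{(2)}}|\ll p^{-n-1/4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is trivial for bounded $p$. Let $\gamma=\gamma(n,s)>0$ be a small constant and put $\theta=40r(n+1)$. For each integer $2\le H\le p^\gamma$ set
\[ k=\Big\lfloor\frac{\log p}{20r\log H}\Big\rfloor,\quad V=2skH^\theta,\quad K=2rks,\quad B=800K^4H,\quad N_H=VB^{r-1}.\]
If $\gamma\le1/(20r)$, then $k\ge1$, and so $k\ge\log p/(40r\log H)$. It follows that
\begin{equation}\label{eq:params}
H^{2kr}\le p^{1/10},\qquad(k/V)^k\le p^{-n-1},\qquad N_H\le C_1(\log p)^{8n+1}H^{\theta+2n},
\end{equation}
where $C_1=C_1(n,s)$. We fix $\gamma$ so small that, for all these $H$,
\begin{equation}\label{eq:gamma}
N_H+s\le L,\qquad p^\gamma(2H+1)^{ns}(2N_H)^r\le p^{1/20}.
\end{equation}

Let $\mathcal E$ be the set of transitive $\Psi$ such that
\begin{equation}\label{eq:bad}
|S_\vh(N_H;x)|>3N_H/H
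\end{equation}
for some $2\le H\le p^\gamma$, some $0<\|\vh\|_\infty\le H$ and some $x$. Conjugation by a translation permutes the initial values and multiplies each sum by a number of modulus one. So it preserves $\mathcal E$.

Fix $H$ and $\vh$. Suppose that $\alpha$ is regular and that $\Psi_{\alpha,\Lambda}$ satisfies \eqref{eq:bad} at $x=\Lambda w(z)$. There are at most $n$ values $0\le v<N_H+s$ with $\Tr(\alpha^vz)=0$, and each lies in at most two of the windows $[jV,jV+W)$. By \eqref{eq:compare},
\[ \Big|\frac1{B^{r-1}}\sum_{0\le j<B^{r-1}}\Xi(jV)\Big|\ge\frac3H-\frac{ns}{N_H}-\frac{2n}{B^{r-1}}\ge\frac2H.\]
Apply Lemma \ref{lem:windows} to $a_j=\re(\omega\,\Xi(jV))$, for a suitable $\omega$ of modulus one, and put $d_l=V(j_l-j_1)$. These integers are even, and for $l\ge2$ they satisfy
\[ |d_{l-1}|+W\le2VB^{l-2},\qquad|d_l|\ge\frac{VB^{l-1}}{4H}=200K^4VB^{l-2}.\]
Moreover $|d_r|+W\le N_H+s\le L$ and $5K^2|d_r|\le5r^2L^3<p$. So the tuple $(d_l)$ satisfies the hypotheses of Lemma \ref{lem:moment}. If we replace $z$ by any of the $p-1$ nonzero multiples of $\alpha^{j_1V}z$, then
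\[ \prod_{l=1}^r|\Xi(d_l)|^{2k}\ge H^{-2kr}\ge p^{-1/10}.\]
For this pair $(\alpha,\Lambda)$ and this tuple, the mean of the product over $z\in E$ is thus at least $\frac12p^{-n-1/10}$.

There are at most $(2N_H)^r$ possible tuples. By Markov's inequality, Lemma \ref{lem:moment} and \eqref{eq:params}, the pairs $(\alpha,\Lambda)$ under consideration form a proportion
\[ \ll(2N_H)^r\,p^{n+1/10}\,p^{-n-1/4}=(2N_H)^rp^{-3/20}\]
of all pairs. We sum over $H$ and $\vh$ using \eqref{eq:gamma}, and add the pairs in which $\alpha$ is not regular using \eqref{eq:regular}. This shows that $\Psi_{\alpha,\Lambda}\in\mathcal E$ for a proportion $O(p^{-1/10})$ of all pairs. The proportion of $\alpha\in E$ which generate $E^*/\F_p^*$ is $\gg1/\log\log p$. By Lemma \ref{lem:model}, the set $\mathcal E$ contains a proportion $O(p^{-1/11})$ of the transitive elements.

Finally, let $\Psi\notin\mathcal E$ be transitive. By \eqref{eq:KS},
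\[ D_{s,\psi}(N_H;x)\ll(\log H)^{ns}/H\ll H^{-1/2}\]
for all $x$ and all $2\le H\le p^\gamma$. A segment of length $N\ge HN_H$ splits into segments of length $N_H$ and at most $N/H$ further terms, so its discrepancy is also $O(H^{-1/2})$. Given $N$, take the largest integer $H\le p^\gamma$ with
\[ C_1(\log p)^{8n+1}H^{\theta+2n+1}\le N.\]
If $H\ge2$ we obtain the stated bound with $c=\frac12\min\{\gamma,1/(\theta+2n+1)\}$. Otherwise the bound is trivial.
\end{proof}

The next result shows that a power of $\log p$ is needed for every generator.

\begin{proposition}\label{prop:lower}
Let $p$ be large, let $\Psi$ be transitive and let $1\le N\le\frac12\log p$. Then $D_{s,\psi}(N;x)\ge1/12$ for some $x\in\F_p^n$.
\end{proposition}

\begin{proof}
Write $\Psi=\Psi_{\alpha,\Lambda}$, and choose $z$ uniformly among the elements with $\Tr(\alpha^vz)\ne0$ for $0\le v<N$. Let $u_v$ be the first coordinate of $\Lambda w(\alpha^vz)$ and put $c_v=\cos(2\pi u_v/p)$. Consider the Riesz product $\Pi=\prod_{v<N}(1+c_v)\ge0$. Expanding into exponentials and applying Lemma \ref{lem:complete}, we get
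\[ \mathbb E\,\Pi=1+O(N2^Np^{-1/2}),\qquad\mathbb E\Big(\Pi\sum_{v<N}c_v\Big)=\frac N2+O(N^22^Np^{-1/2}).\]
So $\sum_vc_v\ge N/3$ for some $z$. The function $\cos2\pi t$ has mean $0$ and variation $4$ on $[0,1]$. By Koksma's inequality, the first coordinates of the first $N$ terms of the orbit of $\Lambda w(z)$ already have discrepancy at least $1/12$.
\end{proof}

\section{Fractional jumps of large dimension}\label{sec:large}

In large dimension one can go far below the square root of the period without excluding any generator.

\begin{theorem}\label{thm:large}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. If $n\ge C(\varepsilon)s$, then the fractional jump $\psi$ of every transitive $\Psi\in\PGL_{n+1}(\F_p)$ satisfies
\[ D_{s,\psi}(N;x)\ll_{n,s,\varepsilon}p^{-1/2}(\log p)^{ns}\]
for all $x\in\F_p^n$ and all $p^{\varepsilon n}\le N\le p^n$.
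\end{theorem}

The reason is that, although the points lie in dimension $ns$, each exponential sum involves only $2s$ linear forms in the state of the generator. This allows us to use the following estimate.

\begin{theorem}[Bourgain and Chang \cite{BC}]\label{thm:BC}
For every $\varepsilon'>0$ there is $\delta>0$ with the following property. Let $q=p^e$, and let $\alpha\in\F_q^*$ have order $t$. Suppose that $\gcd(p^\nu-1,t)<q^{-\varepsilon'}t$ for all proper divisors $\nu$ of $e$. Then, for $q^{\varepsilon'}<N\le t$ and $\beta\in\F_q^*$,
\[ \sum_{v=0}^{N-1}e_p\big(\Tr_{\F_q/\F_p}(\beta\alpha^v)\big)\ll_{\varepsilon'}q^{-\delta}N.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $\delta$ be the constant attached to $\varepsilon'=\min\{\varepsilon/2,1/4\}$. Choose $C(\varepsilon)$ so that $n\ge3$, $\varepsilon n\ge1$ and $\delta(n+1)\ge s+1$. Write $q=p^{n+1}$, $\Psi=\Psi_{\alpha,\Lambda}$ and $x=\Lambda w(z)$. The order of $\alpha$ exceeds $p^n\ge q^{3/4}$, while $p^\nu-1<q^{1/2}$ for proper divisors $\nu$ of $n+1$. Also $N>q^{\varepsilon'}$. So Theorem \ref{thm:BC} applies.

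Let $f$ be a function on $E$ with $|f|\le1$ which depends only on the values of $2s$ linear forms. It is a linear combination of at most $p^{2s}$ additive characters. By Parseval's identity and Cauchy--Schwarz, the absolute values of the coefficients add up to at most $p^s$. Hence
\[ \frac1N\sum_{v=0}^{N-1}f(\alpha^vz)-\frac1q\sum_{y\in E}f(y)\ll p^sq^{-\delta}\le p^{-1}.\]
Taking $f=\mathbf 1_{E_0}$ shows that $Z\ll N/p$ in \eqref{eq:compare}. Next take $f=\xi_0$, for some $\vh\ne0$. This function depends only on $\Tr(\alpha^ay)$ and $h_a\cdot\Lambda(\alpha^ay)$ for $0\le a<s$, and its mean is $O(p^{-1/2})$ by Lemma \ref{lem:complete}. Since $\xi_v(z)=\xi_0(\alpha^vz)$, we conclude that $S_\vh(N;x)\ll Np^{-1/2}$. The theorem follows from \eqref{eq:KS} with $H=p-1$.
\end{proof}

\section{Conclusion and further research}

We have obtained the following picture of the worst segment of a fractional jump sequence.
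\begin{itemize}
\item For almost all generators, the length beyond which all segments are equidistributed lies between $\frac12\log p$ and $(\log p)^{8n+1+\varepsilon}$ (Theorem \ref{thm:main} and Proposition \ref{prop:lower}).
\item In particular, the parameters of a full period ICG can be chosen at random once, and with high probability no initial value needs to be avoided afterwards (Corollary \ref{cor:icg}).
\item In large dimension every generator is equidistributed on all segments whose length is a small power of the period (Theorem \ref{thm:large}).
\end{itemize}

The following questions remain open.
\begin{enumerate}
\item Can one prove equidistribution below $p^{1/2}$ for a prescribed ICG, for instance one with small coefficients? Our proof bounds the size of $\mathcal E$, but it does not decide whether a given generator belongs to it.
\item For a truly random sequence of length $p^n$, all segments of length $N$ are equidistributed as soon as $N/\log p\to\infty$ (see \cite{ER}). Does the same hold for almost all fractional jumps?
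\item We have not optimised $c$. For $N\le p$, can the exponent of $N$ in Theorem \ref{thm:main} be taken arbitrarily close to $-1/2$?
\end{enumerate}

\end{document}
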